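# Optimal Quantum Indexes for Distinguishing Pseudorandom Generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how well the output of a generator $G:[N]\to[M]$ can be told from a uniform element of $[M]$. We work in the *succinct index* model: the table of $G$ is read-only, an index of $S$ qubits is prepared in advance, and each query is answered with $T$ quantum probes. For a random function, we show that the advantage is $O(\sqrt{S/N}+ST/N+T^2/N)$. For a random permutation extended by a random bit, we show that this expression is the optimal advantage, up to a factor $O(\lg N)$, for all $S$ and $T$. The gain is at small advantage, where earlier quantum bounds contain a root of $ST/N$.

## 1 Introduction

Let $G:[N]\to[M]$ be a function, viewed as a generator with $N$ seeds. A *distinguisher* receives $y\in[M]$ and has to decide how it was drawn:

- *real:* $y=G(x)$ for a uniform $x\in[N]$;
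- *ideal:* $y$ is uniform in $[M]$.

The distinguisher can inspect the table of $G$ only by probing it, possibly in superposition. It also holds an *index*, or advice, which may depend arbitrarily on $G$ but not on $y$. Three quantities describe its performance:

i. the size $S\ge1$ of the index, in qubits;

ii. the number $T\ge 0$ of probes;

iii. the *advantage*, the absolute difference between its acceptance probabilities in the two cases.

Preprocessing and local computation are free. We treat the two standard generic generators. In the *function model*, $G$ is a uniformly random function. In the *permutation model*, $G(x)=(\pi(x),h(x))$, where $\pi$ is a uniform permutation of $[N]$ and $h:[N]\to\{\pm1\}$ is an independent uniform function, so that $M=2N$.

### 1.1 Motivation

A hash function is fixed once and used for decades, so an attacker can afford a long precomputation. The trade-off between the three quantities above determines how long a seed must be to resist such an attacker.

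For *inverting* $G$, the success probability is $O((ST+T^2)/N)$, both for functions [3, 14] and for permutations [1]. Distinguishing is less well understood, because the usual reductions lose a square or cube root on decision problems. De, Trevisan and Tulsiani [6] asked for the right classical trade-off, and Gravin, Guo, Kwok and Lu [10] answered them a decade later. We address the quantum problem.

### 1.2 Results - Old and New

A probe applies $\sum_x|x\rangle\langle x|\otimes U_{G(x)}$, where $x$ is held in an *address register* and $U_1,\dots,U_M$ are unitaries on the other registers. This covers the usual oracle call, its inverse and its controlled form. We write $\varepsilon_{\rm fun}(S,T)$ and $\varepsilon_{\rm perm}(S,T)$ for the best advantage, averaged over $G$.

| Setting | Advantage |
|---|---|
| Classical [4] | $\tilde O(\sqrt{ST/N})$ |
| Classical [10] | $\tilde O(\sqrt{S/N}+ST/N)$ |
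| Quantum probes, classical index [3] | $\tilde O(((ST+T^2)/N)^{1/3})$ |
| Quantum [14] | $O((ST/N)^{1/3}+T/\sqrt N)$ |
| Quantum [7] | $O(\sqrt{ST/N}+T^2/N)$ |
| Quantum, functions **[new]** | $O(\sqrt{S/N}+ST/N+T^2/N)$ |
| Quantum, permutations **[new]** | $\tilde\Theta(\sqrt{S/N}+ST/N+T^2/N)$ |

**Table 1.** Bounds on the advantage, capped at 1.

The closest earlier work is that of Liu [14], the trace-moment method of Dong and Lombardi [7], and the operator-norm approach of Hhan, Jo and Liu [13]. We quote the bounds of [7] and [10] from memory, and have not been able to check the statements of [13]. To our knowledge, no earlier quantum bound removes the root from $ST/N$, even for a classical index.

For example, take $S=T=2^{128}$, ask for advantage $2^{-128}$, and ignore constants. The bound of [14] needs a seed of 640 bits, and that of [7] needs 512. Ours needs 384, the same as for inversion.

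In the permutation model, the new bound is optimal up to a factor $O(\lg N)$ everywhere. In the function model with $M\ge2N$, it is optimal up to a constant when $ST^2\le N$ or $S\le T$. In the remaining range it equals the inversion bound $O(ST/N)$, and we do not show that it is tight. Any improvement there would improve the inversion bound (Lemma 2), which faces the circuit-complexity barrier of Corrigan-Gibbs and Kogan [5].

Our proof resembles the *choices tree* argument of Golynski [8], in the density-sensitive form of Golynski, Orlandi, Raman and Rao [9]. That argument pays a factor exponential in the index size, runs many queries one after another, and counts the inputs that can survive the run. It becomes tight for sparse bit vectors when the count also tracks the 1s that remain unprobed. Our proof has a similar outline, with a norm in place of the count. Tracking only the number of probed cells gives $\sqrt{ST/N}$. We also track how much of the run's information about the table is spread evenly over *all* cells, and show that probes produce very little of it.

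Running many instances in sequence is also familiar in cryptography [3, 10, 14], and we claim no novelty for the reduction to moments (Lemma 4). We use purified oracles [17] and the hybrid argument [2] as well.

Section 2 gives the distinguishers that we match. Section 3 proves the lower bounds.

## 2 Upper Bounds

As is usual for data structures, upper bounds are constructions. Those below are known [6, 11, 12], and we include them to establish optimality. They use classical indexes. Throughout this section, $M\ge2N$.

### 2.1 An index without probes

**Lemma 1.** *In both models, for $S\le N$, advantage $\Omega(\sqrt{S/N})$ is attainable with no probes.*

*Proof.* Fix $S$ pairs of subsets of the range, all disjoint and of equal size. In the function model, take sets of size $\lfloor M/2S\rfloor$. In the permutation model, take the pairs $I\times\{1\}$, $I\times\{-1\}$ for $S$ disjoint sets $I$ of size $\lfloor N/S\rfloor$. For each pair, store which member has more preimages. Accept if $y$ lies in a stored member.

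Let $d$ be the difference between the preimage counts of a pair. The expected advantage is at least $S\,\mathbb E|d|/(2N)$. Now $d$ is a sum of independent symmetric $\{0,\pm1\}$ variables, with total variance $v\ge N/(2S)\ge1/2$. Hence $\mathbb Ed^4\le3v^2+v\le5v^2$, and Hölder's inequality gives $\mathbb E|d|\ge\sqrt{v/5}$. □

### 2.2 Indexes from inversion

**Lemma 2.** *An algorithm that finds a preimage of $G(x)$ with probability $p$ yields a distinguisher with advantage at least $p/2$, using one more probe.*

*Proof.* Accept if the proposed preimage is correct. Fix $G$, and let $p_y$ be the acceptance probability on $y$, which is zero outside the image. The real case is accepted with probability $\sum_y|G^{-1}(y)|p_y/N$. The ideal case is accepted with probability $\sum_yp_y/M$, which is at most half as large. □

**Lemma 3.** *For $T\ge1$, advantage $\Omega(\min\{1,T^2/N\})$ is attainable in both models. For $T\ge3$ and $S\ge2\lceil\lg N\rceil$, advantage $\Omega(\min\{1,ST/(N\lg N)\})$ is attainable in the permutation model.*

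*Proof.* The value $G(x)$ has a unique preimage with probability at least $1/2$. The first claim therefore follows from Grover's search [11] and Lemma 2.

For the second, use Hellman's method [12] with $\ell=\lfloor(T-1)/2\rfloor$. In each cycle of $\pi$ longer than $\ell$, choose edge-disjoint paths of $\ell$ edges that cover at least half the cycle. Store the endpoints of as many paths as fit. To invert $i$, walk $\ell$ steps from $i$. If the walk does not return to $i$, take the first stored path end that it met, jump to the start of that path, and walk $\ell$ more steps. This inverts every point on a short cycle and $\ell$ points per stored path. Apply Lemma 2. □

If the conditions of the second claim fail, then $ST/(N\lg N)=O((S+T)/N)$, which the other attacks cover. Taking the best of the three attacks gives:

**Theorem 1.** *For $M\ge2N$,*

$$\varepsilon_{\rm fun}=\Omega\Big(\min\Big\{1,\sqrt{\tfrac SN}+\tfrac{T^2}N\Big\}\Big),\qquad
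\varepsilon_{\rm perm}=\Omega\Big(\min\Big\{1,\sqrt{\tfrac SN}+\tfrac{ST}{N\lg N}+\tfrac{T^2}N\Big\}\Big).$$

## 3 Lower Bounds

We set up a common framework, and then prove the two parts of the following theorem in turn.

**Theorem 2.** *For all $N\ge 2$, $M$, $S\ge1$ and $T\ge0$, with absolute constants,*

$$\varepsilon_{\rm fun}=O\Big(\sqrt{\tfrac SN}+\tfrac{ST+T^2}N\Big),\qquad
\varepsilon_{\rm perm}=O\Big(\sqrt{\tfrac SN}\,\lg N+\tfrac{ST+T^2}N\Big).$$

We may assume $S\le N$. Put $t=2T$ and $q=S(t+2)$. The symbol $\mathbb E_x$ denotes a uniform average, and a *contraction* is an operator of norm at most 1.

Fix a distinguisher and defer its measurements. With index $\rho$, it accepts $y$ with probability $\operatorname{Tr}(\rho A_y(G))$. The operator $A_y(G)$ attaches the ancillas, runs the algorithm, projects onto acceptance, runs the algorithm backwards, and projects the ancillas onto their initial state. It uses $t$ probes. The best index has advantage $\|Y(G)\|$, where

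$$Y(G)=\mathbb E_xA_{G(x)}(G)-\mathbb E_yA_y(G).$$

Store the table in $N$ *cells*, each a copy of $\mathbb C^M$, in the state $\Omega=\sum_G\sqrt{\Pr[G]}\,|G\rangle$. All other registers are *work registers*. Let $Y=\sum_G|G\rangle\langle G|\otimes Y(G)$. The next lemma plays the role of the choices tree: the index costs a factor $2^S$, and $S$ queries are run in sequence.

**Lemma 4.** *If $\|Y^S(\Omega\otimes e)\|\le\varepsilon^S$ for every unit vector $e$, then $\mathbb E_G\|Y(G)\|\le\sqrt2\,\varepsilon$.*

*Proof.* Since $Y(G)$ is Hermitian, summing over an orthonormal basis of the index gives

$$\mathbb E\|Y(G)\|^{2S}\le\mathbb E\operatorname{Tr}Y(G)^{2S}=\sum_e\|Y^S(\Omega\otimes e)\|^2\le2^S\varepsilon^{2S}.$$

Apply Jensen's inequality. □

We need a wider class of operations than the distinguisher has.

- A *free step* is a contraction on the work registers.
- A *g-probe* (generalized probe) is an operator $\sum_x|x\rangle\langle x|\otimes O_x$, where $x$ is held in an address register and each $O_x$ is a contraction on cell $x$ and the other work registers.
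- A *program* is a composition of free steps and g-probes.

Both kinds of step may add or remove work registers. Every probe is a g-probe, and so is the adjoint of a g-probe.

Let $A=\sum_y|y\rangle\langle y|_C\otimes A_y$, a program controlled by a register $C$. Let $c_x$ be the isometry $|g\rangle_x\mapsto|g\rangle_x|g\rangle_C$ that copies cell $x$. Let $V$ attach the state $M^{-1/2}\sum_g|g\rangle_F|g\rangle_C$, where $F$ is a register that $A$ ignores. Then

$$Y=\mathbb E_x\,c_x^\dagger Ac_x-V^\dagger AV.\tag{1}$$

The second term is a program with $t$ g-probes. The first is a program with $t+2$: attach a uniform superposition of addresses, apply the g-probe $c=\sum_x|x\rangle\langle x|\otimes c_x$, then $A$, then $c^\dagger$, and project the address onto the uniform superposition.

In each model we will choose a projector $D_x$ on cell $x$ with $D_x\Omega=0$. Put $\mathcal N=\sum_xD_x$. A vector has *weight* at most $w$ if it lies in the spectral subspace $\mathcal N\le w$. Since $O_x$ commutes with $\mathcal N-D_x$, a g-probe raises the weight by at most one. A unit vector $\psi$ of weight at most $w$ satisfies

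$$\mathbb E_x\|D_x\psi\|^2\le w/N,\qquad\|\mathbb E_xD_x\psi\|\le w/N.\tag{2}$$

### 3.1 Random Functions

Here $\Omega=u^{\otimes N}$, where $u$ is the uniform unit vector of $\mathbb C^M$. Take $D=I-|u\rangle\langle u|$ on each cell. Let $a_x$ move the non-uniform part of cell $x$ into a new register $Z$, and let $B$ be the average:

$$a_x|\xi\rangle_x=|u\rangle_x|D\xi\rangle_Z,\qquad B=\mathbb E_xa_x.$$

Note that $B\Omega=0$. The weight alone gives $\|B\psi\|\le\sqrt{q/N}$ after $q$ probes. We do better because a single probe almost commutes with $B$.

A *block* is any operator of the form (1), where $A$ is now an arbitrary program with at most $t$ g-probes whose input and output registers include $C$. Its *cost* is the number of g-probes in $A$, plus two. A *word* is a composition of free steps (cost zero), g-probes (cost one) and blocks. In a commutator $[B,W]=BW-WB$, the operator $W$ acts as the identity on $Z$.

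**Lemma 5.** *Let $W$ be a word of cost at most $q$ with $j$ blocks. Then $\frac N2[B,W]$ is a sum of at most $q$ words with $j$ blocks and $2j$ words with $j-1$ blocks, all of cost at most $q$.*

*Proof.* The operator $B$ commutes with free steps. For a g-probe $O$, the operator $a_z$ commutes with $O_x$ unless $z=x$. Therefore

$$[B,O]=\frac2N\sum_x|x\rangle\langle x|\otimes\tfrac12[a_x,O_x],$$

which is $2/N$ times a g-probe. Now apply the Leibniz rule.

When the commutator falls on a g-probe outside the blocks, it replaces that g-probe by another. When it falls on a g-probe of the program $A$ in a block, it makes the same replacement in both terms of (1), so the result is again a block. When it falls on $c$ or $c^\dagger$, only the first term of (1) contributes, and the block becomes a program of the same cost. This last case occurs twice per block. □

**Lemma 6.** *If $Y$ is a block and $\varphi,\psi$ are unit vectors of weight at most $q$, then*

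$$|\langle\varphi,Y\psi\rangle|\le\|B\varphi\|+\|B\psi\|+(7q+5t^2)/N.$$

*Proof.* Let $\sigma_x$ swap cell $x$ with $F$. Put $V_x=\sigma_x(c_x\otimes|u\rangle_F)$ and $\sigma_xA\sigma_x=A+\Lambda_x$. Then

$$c_x^\dagger Ac_x=V_x^\dagger(A+\Lambda_x)V_x.$$

Let $\iota$ be the isometry $|g\rangle_Z\mapsto|g\rangle_F|g\rangle_C$. On cell $x$ we have $V_x\xi=u\otimes\iota\xi$ and $V\xi=\xi\otimes\iota u$. Hence

$$\Gamma_x:=V_x-V=\iota a_x-VD_x.$$

The two terms on the right have orthogonal ranges. By (2),

$$\mathbb E_x\|\Gamma_x\psi\|^2\le2q/N,\qquad\|\mathbb E_x\Gamma_x\psi\|\le\|B\psi\|+q/N,\tag{3}$$

and the same holds for $\varphi$.

Next we bound $\Lambda_x$. Let $P_{i,x}$ project onto address $x$ at the $i$-th g-probe of $A$. Let $A_{<i}$ and $A_{>i}$ be the parts of $A$ before and after that g-probe. Conjugation by $\sigma_x$ changes the g-probe by an operator $\Delta_{i,x}=P_{i,x}\Delta_{i,x}P_{i,x}$ of norm at most 2. For every vector $\zeta$ independent of $x$, we have $\mathbb E_x\|P_{i,x}\zeta\|^2=\|\zeta\|^2/N$.

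Expand $\Lambda_x$ as a sum over the nonempty sets of g-probes that are replaced by their $\Delta$. Grouping by the first member of the set gives $\|\Lambda_x\xi\|\le2\sum_i\|P_{i,x}A_{<i}\xi\|$. Thus, for unit $\xi$,

$$\mathbb E_x\|\Lambda_x\xi\|^2\le4t^2/N,\tag{4}$$

and the same holds for $\Lambda_x^\dagger$.

Grouping by both the first and the last member gives at most $t$ terms $A_{>i}\Delta_{i,x}A_{<i}$, and at most $\binom t2$ terms $A_{>j}\Delta_{j,x}L\Delta_{i,x}A_{<i}$ in which $L$ is a contraction depending on $x$. Apply Cauchy–Schwarz to the two outer address projectors. For unit $\xi,\xi'$, this gives

$$|\mathbb E_x\langle\xi',\Lambda_x\xi\rangle|\le\Big(2t+4\binom t2\Big)\Big/N=2t^2/N.\tag{5}$$

Finally,

$$Y=\mathbb E_x\Big[\Gamma_x^\dagger AV+V^\dagger A\Gamma_x+V^\dagger\Lambda_xV+\Gamma_x^\dagger\Lambda_xV+V^\dagger\Lambda_x\Gamma_x+\Gamma_x^\dagger(A+\Lambda_x)\Gamma_x\Big].$$

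By (3), the first two terms contribute at most $\|B\varphi\|+\|B\psi\|+2q/N$. By (5), the third contributes at most $2t^2/N$. By (3) and (4), the next two contribute at most $4t\sqrt{2q}/N\le3(q+t^2)/N$. By (3), the last contributes at most $2q/N$. □

(Theorem 2 for the function model.)

*Proof.* For $0\le j\le S$, let $\mu_j$ be the supremum of $\|W(\Omega\otimes e)\|$ over all unit vectors $e$ and all words $W$ of cost at most $q$ with exactly $j$ blocks. Then $\mu_j\le2^j$. Put $\mu_{-1}=0$. Every such vector has weight at most $q$. Since $B\Omega=0$, Lemma 5 gives

$$\|BW(\Omega\otimes e)\|\le\frac{2q}N\mu_j+\frac{4S}N\mu_{j-1}.\tag{6}$$

Let $j\ge1$. Steps after the last block cannot increase the norm, so it suffices to consider $\varphi=Y'\psi$, where $Y'$ is the last block and $\psi$ is produced by a word with $j-1$ blocks. We have $\|\varphi\|^2=\langle\varphi,Y'\psi\rangle$. Apply Lemma 6 after rescaling, use (6) for both vectors, and take the supremum:

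$$\mu_j^2\le\alpha\mu_j\mu_{j-1}+\beta(\mu_{j-1}^2+\mu_j\mu_{j-2}),\qquad\alpha=\frac{11q+5t^2}N,\quad\beta=\frac{4S}N.$$

Put $\varepsilon=\alpha+\sqrt{2\beta}$, so that $\alpha/\varepsilon+2\beta/\varepsilon^2\le1$. We claim that $\mu_j\le\varepsilon^j$, which holds for $j=0$. If it first fails at $j$, then $\mu_{j-1}<\mu_j/\varepsilon$ and $\mu_{j-2}<\mu_j/\varepsilon^2$. The recurrence then gives $\mu_j^2<\mu_j^2$, a contradiction.

The operator $Y^S$ is a word of cost $q$ with $S$ blocks. Lemma 4 now yields

$$\varepsilon_{\rm fun}\le\sqrt2\left(\sqrt{\frac{8S}N}+\frac{22S(T+1)+20T^2}N\right).$$

As $S\le N$, this is the stated bound. □

### 3.2 Random Permutations

We may assume $N\ge36$ and $t\le\sqrt N$, since otherwise the theorem is trivial. Each cell now holds an *item* in $[N]$ and a sign. Items cannot be reset independently, so we hide an item by moving it to a random cell.

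On a sign, let $u,v=(|1\rangle\pm|-1\rangle)/\sqrt2$ and $a=|u\rangle\langle v|$. Multiplication by the sign is then $a+a^\dagger$. For this subsection, let $a_x$ be $a$ applied to the sign in cell $x$, and let $D_x=a_x^\dagger a_x$. Let $\sigma_{xz}$ swap cells $x$ and $z$, with $\sigma_{xx}=I$. Define

$$\rho_z=\mathbb E_x\sigma_{xz},\qquad B_z=a_z\rho_z=\mathbb E_x\sigma_{xz}a_x,\qquad K=\mathbb E_zB_z^\dagger B_z=\mathbb E_{z,x,x'}\sigma_{xz}D_z\sigma_{x'z}.$$

Then $0\le K\le I$, $K\Omega=0$, and $K$ commutes with $\mathcal N$. Call a vector *reachable* if it is a linear combination of outputs of programs with at most $q$ g-probes, started on vectors $\Omega\otimes e$.

The next lemma is close to the average bound that [1] proves by representation theory, following Rosmanis [16]. We give a direct proof.

**Lemma 7.** *A reachable unit vector $\psi$ satisfies $\mathbb E_z\|(I-\rho_z)\psi\|^2\le8q/N$.*

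*Proof.* For $J\subseteq[N]$, call a vector $J$-symmetric if it is fixed by every $\sigma_{xz}$ with $x,z\notin J$. The initial vector is $\emptyset$-symmetric. The address-$x$ term of a g-probe takes $J$-symmetric vectors to $(J\cup\{x\})$-symmetric ones. So $\psi$ lies in the span $\mathcal V$ of the $J$-symmetric vectors with $|J|\le q$.

Give $\mathcal V$ the norm $\inf\sum_J\|\psi_J\|$, where the infimum is over decompositions into such vectors. Let $L=I-\mathbb E_{x,z}\sigma_{xz}$. At most a fraction $2q/N$ of the swaps move a given $\psi_J$. Each swap takes it to a $J'$-symmetric vector of the same length, with $|J'|=|J|$. Hence $L$ preserves $\mathcal V$ and has operator norm at most $4q/N$ in the new norm, which bounds its eigenvalues on $\mathcal V$. Since $L$ is Hermitian,

$$\mathbb E_z\|(I-\rho_z)\psi\|^2\le\mathbb E_{x,z}\|(I-\sigma_{xz})\psi\|^2=2\langle\psi,L\psi\rangle\le8q/N.\qquad\square$$

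**Lemma 8.** *Let $\varphi,\psi$ be reachable unit vectors supported on tables in which $\pi$ is a permutation. For an absolute constant $C_1\ge1$, the operator $Y$ of the distinguisher satisfies*

$$|\langle\varphi,Y\psi\rangle|\le C_1\big(\|K^{1/2}\varphi\|+\|K^{1/2}\psi\|+(q+T^2)/N\big).$$

*Proof.* Describe the table by $(\pi,Q)$, where $Q(i)$ is the sign stored with item $i$. Let $\hat a_i$ apply $a$ to $Q(i)$. Let $\tau_{ij}$ replace $\pi$ by $(i\,j)\circ\pi$, leaving $Q$ fixed, and put $R_i=\mathbb E_j\tau_{ij}$. Then $R_i$ is a Hermitian contraction that commutes with $\hat a_i$.

At a table with $\pi(z)=i$, the vectors $R_i\psi$ and $\rho_z\psi$ have the same component, and so do $\hat a_iR_i\psi$ and $B_z\psi$. Summing over $i$ and $z$, and using Lemma 7, we get

$$\mathbb E_i\|R_i\hat a_i\psi\|^2=\|K^{1/2}\psi\|^2,\qquad\mathbb E_i\|(I-R_i)\psi\|^2\le8q/N.\tag{7}$$

The same holds for $\varphi$. In these coordinates,

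$$Y=\tfrac12\sum_{s=\pm1}s\,\mathbb E_i(\hat a_i+\hat a_i^\dagger)A_{(i,s)}.\tag{8}$$

*One probe.* A probe has the form $O=\sum_jH_jO_j$. Here $H_j$ projects onto the event that the addressed cell holds item $j$, and $O_j$ is a unitary on $Q(j)$ and the non-address work registers. The $H_j$ are mutually orthogonal. Both $H_j$ and $\tau_{ij}$ commute with every $O_l$ and $\hat a_l$, and $\tau_{ij}H_i=H_j\tau_{ij}$. Consequently

$$[R_i,O]=\frac1N\sum_jH_j(O_i-O_j)\tau_{ij}-\frac1N\sum_j(O_i-O_j)\tau_{ij}H_j,\qquad R_iH_i=\frac1N\sum_jH_j\tau_{ij}.$$

In each of these sums, the terms have orthogonal ranges or orthogonal supports. This gives the two norm bounds in

$$\|[R_i,O]\|\le\frac4{\sqrt N},\qquad\|R_iH_i\|=\|H_iR_i\|\le\frac1{\sqrt N},\qquad[\hat a_i,O]=H_i[\hat a_i,O_i]H_i.\tag{9}$$

The last identity holds because $\hat a_i$ commutes with $O_j$ for $j\ne i$.

*A whole query.* Fix $s$. Attach a register holding $i$ in uniform superposition, obtaining $\varphi_0$ and $\psi_0$. Write $R,\hat a,H$ for the operators controlled by this register, and run $A_{(i,s)}$ on $\psi_0$. Free steps commute with $R$ and $\hat a$. Put

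$$r=\sqrt{8q/N}+(4t+1)/\sqrt N,\qquad b(\xi)=\|R\hat a\xi\|.$$

By (7) and (9), every intermediate state $\xi$ has $\|(I-R)\xi\|\le r-1/\sqrt N$. It follows that $\|H\xi\|\le r$ before each probe, and that $\|\hat a\xi\|\le b(\xi)+r$. From the identity $R\hat aO=OR\hat a+[R,O]\hat a+R[\hat a,O]$ and (9),

$$b(O\xi)\le b(\xi)+\big(4b(\xi)+6r\big)/\sqrt N.$$

Since $t\le\sqrt N$ and $t/\sqrt N\le r/4$, the final state $\xi$ satisfies

$$b(\xi)\le e^4\big(\|K^{1/2}\psi\|+2r^2\big).$$

Now let $\zeta,\zeta'$ be vectors of norm at most 1 with $\|(I-R)\zeta\|\le r$ and $\|(I-R)\zeta'\|\le r$. Writing $\hat a=(2I-R)R\hat a+(I-R)\hat a(I-R)$ shows that

$$|\langle\zeta,\hat a\zeta'\rangle|\le3b(\zeta')+r^2.$$

The contribution of $s$ to (8) is $\pm\frac12(\langle\varphi_0,\hat a\xi\rangle+\langle\hat a\varphi_0,\xi\rangle)$. Apply the last inequality to both terms. As $b(\varphi_0)=\|K^{1/2}\varphi\|$ and $r^2=O((q+T^2)/N)$, the lemma follows. □

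It remains to show that probes cannot make $K$ large. We use an exponential weight and a nested-commutator estimate of the kind used in Lieb–Robinson bounds [15].

**Lemma 9.** *Let $\max\{N^{-1/2},32q/N\}\le\lambda\le1$ and $\theta=N/(24\lg N)$. Let $\psi$ be the output of a program with at most $q$ g-probes, started on a unit vector $\Omega\otimes e$. Then the component of $\psi$ in the spectral subspace $K>\lambda^2$ has norm at most $2q\exp(-\theta\lambda^2/2)$.*

*Proof.* Let $\Pi$ project onto the joint spectral subspace $K\le\lambda^2$, $\mathcal N\le q$. Let $O$ be a g-probe, with address projectors $P_x$.

*The first commutator.* We have

$$[B_z,O]=\frac1N\sum_{x\ne z}P_x\otimes a_z[\sigma_{xz},O_x]+P_z\otimes[B_z,O_z].$$

The first part has norm at most $2/N$. On vectors $\xi$ of weight at most $q+1$, inequality (2) gives

$$\|B_z\xi\|\le\mathbb E_x\|a_x\xi\|\le\sqrt{(q+1)/N}\,\|\xi\|.$$

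So, for unit vectors $\xi,\xi'$ in the range of $\Pi$,

$$\big|\mathbb E_z\langle B_z\xi',[B_z,O]\xi\rangle\big|\le\frac{2\lambda}N+\frac{2(q+1)}{N^2}\sum_z\|P_z\xi'\|\,\|P_z\xi\|\le\frac{4\lambda}N.$$

The same holds for $O^\dagger$. Since $[B_z^\dagger B_z,O]=B_z^\dagger[B_z,O]-[B_z,O^\dagger]^\dagger B_z$, we obtain

$$\|\Pi[K,O]\Pi\|\le8\lambda/N.\tag{10}$$

*Higher commutators.* The operator $K$ is an average of contractions that each act on at most three cells. At most a fraction $3k/N$ of them meet a given set of $k$ cells, and commuting with one of these enlarges the set by at most two cells. Start from $O_x$, which acts on one cell. Its $m$-fold commutator with $K$ has norm at most

$$\prod_{j=0}^{m-1}\frac{6(2j+1)}N\le m!\,(12/N)^m.$$

The same bound holds for $O$, because $K$ commutes with the $P_x$. Sum the series for conjugation by $e^{wK}$, and note that the imaginary part of $w$ contributes only a unitary conjugation. For $0\le\operatorname{Re}w\le N/24$, we get

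$$\|e^{wK}Oe^{-wK}\|\le2,\qquad\|e^{wK}[K,O]e^{-wK}\|\le48/N.\tag{11}$$

*Interpolation.* Consider the entire function $g(w)=\Pi e^{wK}[K,O]e^{-wK}\Pi$. Its norm is at most $8\lambda/N$ on the imaginary axis by (10), and at most $48/N$ throughout the strip by (11). For real $0\le w\le\theta$, Hadamard's three-lines theorem gives

$$\|g(w)\|\le\frac{8\lambda}N\Big(\frac6\lambda\Big)^{1/\lg N}\le\frac{16\lambda}N,$$

where we used $6/\lambda\le N$. Integrating over $[0,\theta]$,

$$\|\Pi e^{\theta K}Oe^{-\theta K}\Pi\|\le1+16\theta\lambda/N.\tag{12}$$

*The run.* Insert $\Pi$ after every g-probe of the program. The initial vector lies in the range of $\Pi$ and is fixed by $e^{\theta K}$. Free steps commute with both operators. By (12), every state $\xi$ of this truncated run satisfies

$$\|e^{\theta K}\xi\|\le\exp(16q\theta\lambda/N)\le\exp(\theta\lambda^2/2).$$

The weight never exceeds $q$, so each inserted $\Pi$ removes only the component with $K>\lambda^2$. By (11), that component has norm at most

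$$e^{-\theta\lambda^2}\|e^{\theta K}O\xi\|\le2\exp(-\theta\lambda^2/2).$$

The true and truncated outputs differ by at most $q$ times this amount, and the truncated output lies in the range of $\Pi$. □

(Theorem 2 for the permutation model.)

*Proof.* Put

$$\lambda=32\Big(\sqrt{S/N}\,\lg N+q/N\Big),\qquad\eta=(q+T^2)/N,\qquad\varepsilon=C_1(4\lambda+\eta).$$

We may assume $\varepsilon\le1$. Then $\lambda\le\varepsilon\le 1$ and $q\le N$.

For $0\le j\le S$, let $\psi_j=Y^j(\Omega\otimes e)$ and $m_j=\|\psi_j\|$. By (1), $\psi_j$ is a signed sum of $2^j$ outputs of programs with at most $q$ g-probes. By Lemma 9, its component with $K>\lambda^2$ has norm at most

$$2^S\cdot2q\cdot\exp(-21S\lg N)\le N^{-S}\le\lambda^{S+1}.$$

Therefore $\|K^{1/2}\psi_j\|\le\lambda m_j+\lambda^{S+1}$.

Since $Y$ is diagonal in $G$, each $\psi_j$ is supported on permutations. Applying Lemma 8 to $m_j^2=\langle\psi_j,Y\psi_{j-1}\rangle$ gives

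$$m_j^2\le C_1\Big[(2\lambda+\eta)m_jm_{j-1}+\lambda^{S+1}(m_j+m_{j-1})\Big].$$

We claim that $m_j\le\varepsilon^j$, which holds for $j=0$. If it first fails at $j$, then $m_{j-1}<m_j/\varepsilon$ and $\lambda^{S+1}\le\lambda\varepsilon^j<\lambda m_j$. The recurrence then gives

$$m_j^2<C_1(4\lambda+\eta)\,m_j^2/\varepsilon=m_j^2,$$

a contradiction. Hence $m_S\le\varepsilon^S$, and Lemma 4 finishes the proof of Theorem 2. □

## 4 Conclusions

For a random permutation extended by a random bit, the best generic quantum distinguisher is, up to a logarithmic factor, the best of three known attacks: storing majorities, Hellman's chains and Grover's search. Neither quantum advice nor a combination of these attacks does substantially better. For random functions, the same security bound holds with no logarithmic loss.

Two gaps remain. One is the factor $\lg N$ in the permutation model. The other is the function model with $S>T$ and $ST^2>N$, where a better security bound would also be a better bound for function inversion.

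## References

1. Akshima, T. Besselman, K.-M. Chung, S. Guo, T.-Y. Yang. Tight quantum time-space tradeoffs for permutation inversion. arXiv:2510.12112.
2. C. Bennett, E. Bernstein, G. Brassard, U. Vazirani. Strengths and weaknesses of quantum computing. *SIAM J. Comput.*, 1997.
3. K.-M. Chung, S. Guo, Q. Liu, L. Qian. Tight quantum time-space tradeoffs for function inversion. *FOCS* 2020.
4. S. Coretti, Y. Dodis, S. Guo, J. Steinberger. Random oracles and non-uniformity. *EUROCRYPT* 2018.
5. H. Corrigan-Gibbs, D. Kogan. The function-inversion problem: barriers and opportunities. *TCC* 2019.
6. A. De, L. Trevisan, M. Tulsiani. Time space tradeoffs for attacks against one-way functions and PRGs. *CRYPTO* 2010.
7. F. Dong, A. Lombardi. Time-space lower bounds for breaking quantum cryptography. Preprint, 2026 (cited from memory).
8. A. Golynski. Optimal lower bounds for rank and select indexes. *Theoret. Comput. Sci.*, 2007.
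9. A. Golynski, A. Orlandi, R. Raman, S. S. Rao. Optimal indexes for sparse bit vectors. arXiv, 2011.
10. N. Gravin, S. Guo, T. C. Kwok, P. Lu. Concentration bounds for almost $k$-wise independence with applications to non-uniform security. *SODA* 2021.
11. L. Grover. A fast quantum mechanical algorithm for database search. *STOC* 1996.
12. M. Hellman. A cryptanalytic time-memory trade-off. *IEEE Trans. Inf. Theory*, 1980.
13. M. Hhan, S. Jo, Q. Liu. An operator-norm approach to security with quantum advice. arXiv:2609.37467.
14. Q. Liu. Non-uniformity and quantum advice in the quantum random oracle model. *EUROCRYPT* 2023.
15. E. Lieb, D. Robinson. The finite group velocity of quantum spin systems. *Comm. Math. Phys.*, 1972.
16. A. Rosmanis. Tight bounds for inverting permutations via compressed oracle arguments. Preprint, 2022.
17. M. Zhandry. How to record quantum queries, and applications to quantum indifferentiability. *CRYPTO* 2019.
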